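\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Sharp Poincar\'e inequality for generalised Cauchy measures]{A short proof of the sharp Poincar\'e inequality for generalised Cauchy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted Poincar\'e inequality for generalised Cauchy measures, with its best constant and its extremal functions, in every dimension and for every parameter. The radial part of a function is handled by the Cauchy--Schwarz inequality, and the rest by integrating the Gaussian Poincar\'e inequality over the scale parameter.
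\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For $n\geq1$ and $\beta>n/2$, the generalised Cauchy measure is the probability measure on $\R^n$ given by $d\mu_\beta=Z^{-1}\omega^{-\beta}dx$, where $\omega(x)=1+|x|^2$. Up to scaling, these measures are the Student laws of statistics and the Barenblatt profiles of fast diffusion. Their polynomial tails rule out an unweighted Poincar\'e inequality, and the natural substitute is
\begin{equation}\label{eq:PI}
\lambda\Var_{\mu_\beta}(f)\leq\EE(f):=\int_{\R^n}\omega|\nabla f|^2\,d\mu_\beta .
\end{equation}
The best constant is the spectral gap $\lambda_1(-L)$ associated with the operator $Lf=\omega\Delta f-2(\beta-1)\langle x,\nabla f\rangle$.

Its value comes from the work of Denzler and McCann \cite{DMc}, who found the entire spectrum by expanding in spherical harmonics and solving hypergeometric equations. See \cite{BDGV} for the formulation as a sharp inequality. Several authors have since approached \eqref{eq:PI} directly. Bobkov and Ledoux \cite{BL} obtained a non-optimal constant for $\beta\geq n$, and Nguyen \cite{Ngu} the optimal one for $\beta\geq n+1$. Bonnefont, Joulin and Ma settled the case of the line \cite{BJM1} and that of radial functions \cite{BJM}. They passed to general functions by tensorisation, which for $n\geq3$ gives the exact gap up to $\beta=n(n+2)/(n+1)$. Huguet \cite{Hug} covered all parameters with the integrated curvature-dimension criterion. His proof combines Bochner's formula with four integration by parts identities, and builds a different sum of squares on each range of $\beta$.

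Our purpose is to give a simpler proof of the complete result, which is Theorem~1.1 of \cite{Hug}.

\begin{theorem}\label{thm:main}
If $n=1$, then
\[\lambda_1(-L)=\begin{cases}
(\beta-1/2)^2&\text{for }1/2<\beta\leq3/2,\\
2(\beta-1)&\text{for }\beta\geq3/2.
\end{cases}\]
If $n\geq2$, then
\[\lambda_1(-L)=\begin{cases}
(\beta-n/2)^2&\text{for }n/2<\beta\leq n/2+2,\\
4(\beta-n/2-1)&\text{for }n/2+2\leq\beta\leq n+1,\\
2(\beta-1)&\text{for }\beta\geq n+1.
\end{cases}\]
\end{theorem}

The idea is to subtract from $f$ its spherical mean. What remains has integral zero against \emph{all} the Gaussian weights $e^{-t|x|^2}$ at once. Since $\mu_\beta$ is a mixture of these weights, integrating the Gaussian Poincar\'e inequality in $t$ gives the constant $2(\beta-1)$ for this remainder. The spherical mean is a function of one variable, for which one application of Cauchy--Schwarz suffices. Thus the three ranges are treated together, and the extremal functions are read off from the two equality cases. No semigroup, second derivative of $f$, spherical harmonic or hypergeometric function is needed. The argument relies on the special form of $\mu_\beta$, and does not address the bounds obtained in \cite{Hug} for other measures on manifolds.

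Each ingredient has a precedent. Variance bounds on an interval by Cauchy--Schwarz go back to \cite{Chen,Cac,Kla}, and are closely related to the variational formula of \cite{CW}. That formula gave the radial and one-dimensional constants in \cite{BJM,BJM1}, from which we borrow the use of powers of $\omega$ as auxiliary functions. Barthe and Klartag \cite{BK}, following \cite{ENT}, used Gaussian mixtures to prove Poincar\'e inequalities for odd functions. For odd functions, the inequality of Proposition~\ref{prop:mix} is also a case of a theorem of Cordero-Erausquin and Rotem \cite{CR}, whose proof in polar coordinates would apply to our remainder as well. Our contribution is to observe that the mixture argument disposes of the whole orthogonal complement of the radial functions, with the constant required by Theorem~\ref{thm:main}. We prove everything we use, apart from the classical Gaussian inequality.

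Section~\ref{sec:var} contains the two variance inequalities on which the proof rests. Section~\ref{sec:up} bounds the gap from above with test functions. The matching lower bound is proved in Section~\ref{sec:low} for $n\geq2$, and in Section~\ref{sec:line} for $n=1$.

\section{Two variance inequalities}\label{sec:var}
Throughout, we write $\mu=\mu_\beta$ and
\[\alpha=\beta-n/2>0,\]
so that $\omega^s\in L^1(\mu)$ if and only if $s<\alpha$. Let $H$ be the space of $f\in H^1_{\mathrm{loc}}(\R^n)$ for which $\|f\|_H^2=\int f^2d\mu+\EE(f)$ is finite.

The subspace $C_c^\infty(\R^n)$ is dense in $H$. Indeed, let $\chi\in C_c^\infty(\R^n)$ equal $1$ near the origin and put $\chi_R=\chi(\cdot/R)$ for $R\geq1$. The functions $\omega|\nabla\chi_R|^2$ are uniformly bounded and tend to $0$ pointwise as $R\to\infty$. Hence $\chi_Rf\to f$ in $H$, and it remains to mollify. Consequently $H$ is the form domain of $-L$, and the best constant in \eqref{eq:PI} is the same on $C_c^\infty(\R^n)$, on the domain of $L$ and on $H$.

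The first tool is the Gaussian Poincar\'e inequality. It is immediate from the expansion in Hermite polynomials; see also \cite{Cher,Chen}.

\begin{lemma}\label{lem:gauss}
Let $t>0$, and let $u\in H^1_{\mathrm{loc}}(\R^n)$ satisfy $u,|\nabla u|\in L^2(e^{-t|x|^2}dx)$ and $\int u\,e^{-t|x|^2}dx=0$. Then
\[2t\int_{\R^n}u^2e^{-t|x|^2}dx\leq\int_{\R^n}|\nabla u|^2e^{-t|x|^2}dx,\]
with equality if and only if $u$ is linear.
\end{lemma}

The second is the following form of the bounds of \cite{Cac,Kla}.

\begin{lemma}\label{lem:cs}
Let $\nu$ be a probability measure with a smooth positive density $\rho$ on an open interval $I$. Let $K$ be a smooth function tending to $0$ at both ends of $I$, and assume that $v=-K'/\rho$ satisfies $v'>0$. Then, for every locally absolutely continuous $g\in L^2(\nu)$,
\[\Var_\nu(g)\leq\int_I g'^2\,\frac{K}{v'}\,dt,\]
with equality if and only if $g$ is an affine function of $v$.
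\end{lemma}

\begin{proof}
For $r<s$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
(g(s)-g(r))^2\leq(v(s)-v(r))\int_r^s\frac{g'(t)^2}{v'(t)}\,dt.
\end{equation}
Integrate over $\{r<s\}$ against $\nu\otimes\nu$. The left side becomes $\Var_\nu(g)$. For the right side, note that $\int_{s>t}v\,d\nu=K(t)=-\int_{r<t}v\,d\nu$. These integrals converge absolutely, since $v$ changes sign at most once. Therefore
\[\iint_{r<t<s}(v(s)-v(r))\,d\nu(r)\,d\nu(s)=K(t)\,\nu(r<t)+K(t)\,\nu(s>t)=K(t),\]
and Tonelli's theorem gives the inequality. Equality means that \eqref{eq:cs} is an equality for almost every pair, that is, that $g'/v'$ is constant almost everywhere.
\end{proof}

\section{Upper bounds for the spectral gap}\label{sec:up}
The test functions are the usual ones, as in \cite{BJM,Hug}.

\begin{prop}\label{prop:up}
Let $n\geq1$.
\begin{enumerate}
\item If $\alpha>1$, then $\lambda_1(-L)\leq2(\beta-1)$.
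\item If $\alpha>2$, then $\lambda_1(-L)\leq4(\alpha-1)$.
\item For every $\alpha>0$, we have $\lambda_1(-L)\leq\alpha^2$.
\end{enumerate}
In particular, $\lambda_1(-L)$ is at most the value stated in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Take $f=x_1$ in case (1) and $f=|x|^2-n/(2\alpha-2)$ in case (2). Then $f\in H$ and $-Lf=\lambda f$, where $\lambda$ is the stated bound. Integration by parts gives $\int\omega\langle\nabla f,\nabla\varphi\rangle\,d\mu=\lambda\int f\varphi\,d\mu$ for $\varphi\in C_c^\infty(\R^n)$, hence for $\varphi\in H$. The choices $\varphi=1$ and $\varphi=f$ show that $\EE(f)=\lambda\Var_\mu(f)$.

For (3), take $f=\omega^{k/2}$ with $0<k<\alpha$. Then $\omega|\nabla f|^2=k^2|x|^2\omega^{k-1}\leq\alpha^2f^2$, so $f\in H$ and $\EE(f)\leq\alpha^2\int f^2d\mu$. As $k\uparrow\alpha$, the integral $\int f^2d\mu$ tends to infinity while $\int f\,d\mu$ stays bounded. Hence $\Var_\mu(f)/\int f^2d\mu\to1$, which proves (3).

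The endpoints $\alpha=2$ for $n\geq2$ and $\alpha=1$ for $n=1$ are covered by (3).
\end{proof}

\section{Weighted Poincar\'e inequalities}\label{sec:low}
In this section $n\geq2$, so that $\beta>1$. For $f\in H$, let $\bar f(x)$ be the mean of $f$ over the sphere of centre $0$ and radius $|x|$, and put $u=f-\bar f$. Then
\begin{equation}\label{eq:split}
\Var_\mu(f)=\Var_\mu(\bar f)+\int_{\R^n}u^2\,d\mu,\qquad\EE(f)=\EE(\bar f)+\EE(u).
\end{equation}
Indeed, for $f\in C_c^\infty(\R^n)$, both $u$ and its radial derivative $\partial_ru$ have mean zero on each centred sphere. So do the cross terms $\bar fu$ and $\langle\nabla\bar f,\nabla u\rangle=\partial_r\bar f\,\partial_ru$. By density, $f\mapsto\bar f$ is a contraction of $H$ and \eqref{eq:split} holds on $H$.

\subsection{Functions with zero spherical means}

\begin{prop}\label{prop:mix}
If $u\in H$ and $\bar u=0$, then
\[2(\beta-1)\int_{\R^n}u^2\,d\mu\leq\EE(u),\]
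with equality if and only if $u$ is linear.
\end{prop}

\begin{proof}
For every $t>0$, the weight $e^{-t|x|^2}$ is radial and bounded by a multiple of $\omega^{-\beta}$, so Lemma~\ref{lem:gauss} applies to $u$. After multiplication by $t^{\beta-2}e^{-t}$, it reads
\[2\int_{\R^n}u^2\,t^{\beta-1}e^{-t\omega}\,dx\leq\int_{\R^n}|\nabla u|^2\,t^{\beta-2}e^{-t\omega}\,dx.\]
Integrating over $t>0$ with Euler's formula $\int_0^\infty t^{s-1}e^{-t\omega}dt=\Gamma(s)\,\omega^{-s}$ yields
\[2\,\Gamma(\beta)\int_{\R^n}u^2\omega^{-\beta}dx\leq\Gamma(\beta-1)\int_{\R^n}|\nabla u|^2\omega^{1-\beta}dx,\]
which is the claim. Equality holds exactly when it holds in Lemma~\ref{lem:gauss} for almost every $t$.
\end{proof}

\subsection{Radial functions}
Set
\[k=\min(\alpha,2),\qquad\Lambda=k(2\alpha-k)=\begin{cases}\alpha^2&\text{for }\alpha\leq2,\\4(\alpha-1)&\text{for }\alpha\geq2.\end{cases}\]
This is the radial spectral gap found in \cite{BJM}.

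\begin{prop}\label{prop:rad}
If $f\in H$ is radial, then $\Lambda\Var_\mu(f)\leq\EE(f)$. For non-constant $f$, equality holds if and only if $\alpha>2$ and $f$ is an affine function of $|x|^2$.
\end{prop}

\begin{proof}
Write $f=g(r)$ and $\omega=1+r^2$, where $r=|x|$. Under $\mu$, the law $\nu$ of $r$ has density $\rho=c\,r^{n-1}\omega^{-\beta}$ on $(0,\infty)$. We apply Lemma~\ref{lem:cs} to
\[K=r\omega^{k/2}\rho=c\,r^n\omega^{k/2-\beta},\]
which vanishes at $0$, and at infinity because $k<2\alpha$. Differentiating, with $r^2=\omega-1$, we find
\begin{align*}
v&=(2\alpha-k)\,\omega^{k/2}-(2\beta-k)\,\omega^{k/2-1},\\
v'&=r\omega^{k/2-1}\left(\Lambda+\frac{(2-k)(2\beta-k)}{\omega}\right)\geq\Lambda\,r\omega^{k/2-1}>0.
\end{align*}
Thus $\Lambda K/v'\leq\omega\rho$, and the lemma gives $\Lambda\Var_\nu(g)\leq\int\omega g'^2\,d\nu=\EE(f)$.

If $k<2$, then $\Lambda K/v'<\omega\rho$ everywhere, so equality forces $g'=0$. If $k=2$, then $\Lambda K/v'=\omega\rho$, and equality means that $g$ is affine in $v$, that is, in $r^2$. Finally, $|x|^2\in H$ if and only if $\alpha>2$.
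\end{proof}

\subsection{The whole range}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\geq2$]
By \eqref{eq:split} and Propositions~\ref{prop:mix} and~\ref{prop:rad},
\[\lambda_1(-L)\geq\min\{\Lambda,\,2(\beta-1)\}.\]
If $\alpha<2$, then $\Lambda=\alpha^2<2\alpha\leq2(\beta-1)$. If $\alpha\geq2$, then $\Lambda-2(\beta-1)=2(\beta-n-1)$. So the minimum is $\Lambda$ for $\beta\leq n+1$ and $2(\beta-1)$ for $\beta\geq n+1$. This is the stated value, and Proposition~\ref{prop:up} gives the reverse inequality.
\end{proof}

\begin{coro}[Extremal functions]
Let $n\geq2$. A function $f\in H$ satisfies $\EE(f)=\lambda_1(-L)\Var_\mu(f)$ if and only if
\[f(x)=a+\langle b,x\rangle+q|x|^2,\qquad a,q\in\R,\quad b\in\R^n,\]
where $b=0$ unless $\beta\geq n+1$, and $q=0$ unless $n/2+2<\beta\leq n+1$.
\end{coro}

\begin{proof}
By \eqref{eq:split}, equality holds for $f$ if and only if it holds for both $\bar f$ and $u$. If $\beta<n+1$, then $\lambda_1(-L)<2(\beta-1)$, which forces $u=0$. If $\beta>n+1$, then $\lambda_1(-L)<\Lambda$, which forces $\bar f$ to be constant. What remains is given by the equality cases of Propositions~\ref{prop:mix} and~\ref{prop:rad}.
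\end{proof}

\section{The case of the line}\label{sec:line}
When $n=1$, no decomposition is needed, since Lemma~\ref{lem:cs} applies to $\mu$ itself. The function $K$ below corresponds to the auxiliary function of \cite{BJM1}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=1$]
Now let $k=\min(\alpha,1)$ and $\rho=Z^{-1}\omega^{-\beta}$. The function $K=\omega^{(k+1)/2}\rho=Z^{-1}\omega^{k/2-\alpha}$ vanishes at $\pm\infty$, and
\[v=(2\alpha-k)\,x\,\omega^{(k-1)/2},\qquad v'=(2\alpha-k)\,\omega^{(k-1)/2}\left(k+\frac{1-k}{\omega}\right)>0.\]
Thus $k(2\alpha-k)K/v'\leq\omega\rho$, and Lemma~\ref{lem:cs} gives $\lambda_1(-L)\geq k(2\alpha-k)$. This number is $(\beta-1/2)^2$ for $\beta\leq3/2$ and $2(\beta-1)$ for $\beta\geq3/2$. Proposition~\ref{prop:up} gives the reverse inequality.
\end{proof}

As in Proposition~\ref{prop:rad}, equality forces $f$ to be constant when $k<1$, and means that $f$ is affine when $k=1$. Since $x\in H$ if and only if $\alpha>1$, non-constant extremal functions exist on the line exactly for $\beta>3/2$, and they are then the affine ones.

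\end{document}
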